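\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tX}{\tilde X}
\newcommand{\ty}{\tilde y}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Conditions for Posterior Propriety in Bayesian Regression with Undirected Network Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines when the posterior distribution exists in the Bayesian network regression model of Guha and Rodriguez (2018). The main result of that paper asserts that the posterior is always proper. We show that this is false, and replace it by a necessary and sufficient condition that holds for every data set. For almost every response, the posterior is proper exactly when the low-rank prior mean cannot interpolate the data. For $V$ nodes and latent dimension $R$, let $h=RV-R(R+1)/2$ and $d=\min\{h+R,V(V-1)/2\}$. If the sample size satisfies $n\le h+1$, the posterior is improper for almost every design and every response. If $n\ge d+2$, it is proper for every design and almost every response. At each sample size in between, both outcomes occur on open sets of data, so neither bound can be improved. For Gaussian networks, the transition occurs exactly between $n=d+1$ and $n=d+2$, with probability tending to one when $(V-R)/(\sqrt V\log V)\to\infty$. Eleven of the thirteen simulation settings of the original paper have an improper posterior almost surely. A small change to the prior on the error variance restores propriety.
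\end{abstract}

\noindent\emph{Keywords:} Brain connectome; Improper prior; Low-rank interpolation; Network shrinkage prior; Posterior propriety; Random quadratic equations.

\section{Introduction}

Studies of the brain and of microbial communities often record a whole network and a scalar outcome for each subject. The number of edges is then usually much larger than the number of subjects, and inference depends heavily on the prior. \citet{GR18} proposed the Bayesian Network Lasso, which shrinks the edge coefficients towards a random low-rank matrix and can select nodes as well as edges. The construction has been extended to binary responses \citep{GR20} and adapted to microbiome data \citep{OS22}. For continuous responses it is combined with the improper prior $p(\mu,\tau^2)\propto1/\tau^2$ on the intercept and the error variance. The main result of \citet[Appendix B]{GR18} asserts that the posterior is proper, with no condition on the data. We know of no later correction or refinement of this assertion.

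Propriety has to be settled mathematically, since a Gibbs sampler can look well behaved when no posterior exists \citep{HC96}. It is also known that exact fits can destroy propriety under a scale-invariant variance prior; see \citet{FS99} for Student-$t$ regression. For the relevance vector machine, \citet{DR21} give a sufficient condition that, under such a prior, asks the response to lie outside the column space of the design. A condition of this type says nothing when the design has full row rank, which is the usual situation for network predictors. The Bayesian Lasso \citep{PC08} avoids the difficulty because its whole prior scales with $\tau$. In the network prior, the spread scales with $\tau$ but the low-rank center does not.

In this article we show that this center can make the posterior improper, and we characterize when it does. We give an exact criterion for every data set, reduce it to an interpolation problem for almost every response, and find the optimal sample size bounds for all $V$ and $R$. The surprising feature is that interpolation is possible for \emph{every} response until the sample size is within $R$ of the number of low-rank parameters. For Gaussian networks we then locate the transition to within a single observation.

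The interpolation problem is related to factor analysis. The number $d$ is the classical parameter count for the off-diagonal part of a factor model \citep{L37,DSS07}, and our interpolants have large diagonal entries, as in Heywood cases \citep{H31}. When $R=V-2$, our obstruction to interpolation reduces to the known fact that negative off-diagonal entries force a positive semidefinite matrix to have nullity at most one; see \citet{NGTB15}. \citet{FL76} solve a related extremal problem in which the diagonal is not free. For Gaussian networks we use the second moment method, following the work of \citet{W05} and \citet{S23} on real zeros of rotation-invariant polynomial systems; see also \citet{BR22}. Those results do not cover our equations, which have zero diagonals, a rank constraint and a right-hand side that depends on the design.

The article is organized as follows. Section~\ref{sec:model} recalls the model and states the results. Sections~\ref{sec:sim} and~\ref{sec:brain} apply them to the simulation designs and the brain connectome study of \citet{GR18}, and Section~\ref{sec:conc} concludes. The proofs are in Appendices A and B.

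\section{Model Formulation}\label{sec:model}

\subsection{Bayesian Network Regression Model}

There are $n\ge2$ subjects and $V$ nodes, and the latent dimension satisfies $1\le R\le V-1$. Put $q=V(V-1)/2$. For a symmetric matrix $Z$, let $w(Z)$ be the vector of its entries above the diagonal. The $i$th row of the $n\times q$ design $X$ holds the edge weights of subject $i$. The model is
\begin{equation}\label{eq:model}
y\sim \mathrm N(\mu\mathbf 1+X\gamma,\tau^2I),\quad
\gamma\sim \mathrm N(W,\tau^2D),\quad
W=w(U^\top\Lambda U),\quad
p(\mu,\tau^2)\propto\frac1{\tau^2}.
\end{equation}
Given $\theta$, the entries of the diagonal matrix $D$ are independent exponential variables with rate $\theta^2/2$, and $\theta^2$ is gamma with shape $\zeta$ and rate $\iota$. Each column $u_k$ of the $R\times V$ matrix $U$ is zero or $\mathrm N(0,M)$, according to a beta-Bernoulli indicator of whether node $k$ is active, and $M\sim IW(S,\nu)$. The diagonal matrix $\Lambda$ has beta-Bernoulli entries in $\{0,1\}$. All these hyperpriors are proper, and $W$ and $D$ are independent a priori. With positive probability $\Lambda=I$ and all nodes are active, and on that event $U$ has a positive continuous density.

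To remove the intercept, put $m=n-1$ and let the $m$ columns of $Q$ be an orthonormal basis of $\mathbf 1^\perp$. Define
\[
\ty=Q^\top y,\qquad \tX=Q^\top X,\qquad F(U)=\tX w(U^\top U),\qquad \cC=F(\R^{R\times V}).
\]
Since $\Lambda^2=\Lambda$, we always have $\tX W\in\cC$. We say that the data have an \emph{exact fit} if $\ty\in\cC$. Equivalently, $\ty=\tX w(Z)$ for a positive semidefinite $Z$ of rank at most $R$. The fit is \emph{regular} if $\ty=F(U)$ at a point where the derivative of $F$ is onto $\R^m$. Finally, set
\[
K=V-R,\qquad h=RV-\frac{R(R+1)}2=q-\binom K2,\qquad d=\min\{h+R,\,q\}.
\]
Thus $h$ is the number of edges that meet a given set of $R$ nodes. ``Almost every'' refers to Lebesgue measure.

\subsection{Posterior Propriety}

\subsubsection{An Exact Criterion}

Let $r_X$ be the rank of $\tX$, and let $\E$ denote prior expectation.

\begin{theorem}\label{thm:all}
For every $(X,y)$, the posterior in \eqref{eq:model} is proper if and only if both of the following hold:
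\begin{enumerate}
\item[(a)] $\E\|\ty-\tX W\|^{-m}<\infty$;
\item[(b)] $\ty\notin\col(\tX)$ or $m-r_X<2\zeta$.
\end{enumerate}
\end{theorem}

Condition (b) is automatic when $\tX$ has full row rank. Condition (a) has a simple meaning outside a null set.

\begin{theorem}\label{thm:ae}
Fix any $X$. For almost every $y$, the posterior is proper if and only if the data have no exact fit. This remains true if $D$ is given any other proper prior independent of $W$, such as a horseshoe prior.
\end{theorem}

This locates the gap in the argument of \citet{GR18}. Their bound over the region $\|y-XW\|\le1$ contains the factor $\|y-XW^*\|^{-n}$, where $W^*$ minimizes the residual. That factor is infinite if the data can be interpolated. Two examples at the end of Appendix A show that the null set in Theorem~\ref{thm:ae} is needed in both directions.

\subsubsection{Optimal Sample Size Bounds}

\begin{theorem}\label{thm:n}
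The following hold for all $V$ and all $1\le R\le V-1$.
\begin{enumerate}
\item[(i)] Suppose that, for some set of $R$ nodes, the columns of $\tX$ indexed by the edges meeting that set have rank $n-1$. Then the posterior is improper for every $y$. In particular, if $n\le h+1$, it is improper for almost every $X$ and every $y$.
\item[(ii)] If $h+2\le n\le d+1$, the posterior is proper on a nonempty open set of pairs $(X,y)$ and improper on another.
\item[(iii)] If $n\ge d+2$, the posterior is proper for every $X$ and almost every $y$.
\end{enumerate}
\end{theorem}

By part (ii), the bounds in (i) and (iii) are both optimal. In the intermediate range the probability of a proper posterior depends on the distribution of the data. For Gaussian networks it is small.

\begin{theorem}\label{thm:gauss}
Let $X$ have independent $\mathrm N(0,1)$ entries, and let $y=\mu_0\mathbf 1+X\gamma_0+\tau_0\epsilon$, where $\epsilon\sim\mathrm N(0,I)$ is independent of $X$, and $\mu_0\in\R$, $\gamma_0\in\R^q$, $\tau_0>0$ are arbitrary. If $n\ge d+2$, the posterior is proper almost surely. If $n\le d+1$, then, for an absolute constant $C$,
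\[
\Pr(\text{the posterior is proper})\le C\,\frac{V(\log V)^2}{(V-R)^2}.
\]
\end{theorem}

\subsection{Restoring Propriety}

The divergence in Theorem~\ref{thm:n} is logarithmic and occurs at $\tau=0$, so a mild change of prior removes it.

\begin{proposition}\label{prop:fix}
Replace the last factor of \eqref{eq:model} by $p(\mu,\tau^2)\propto(\tau^2)^{-1-a}e^{-b/\tau^2}$.
\begin{enumerate}
\item[(i)] If $b>0$ and $a>-m/2$, the posterior is proper for every $(X,y)$.
\item[(ii)] If $b=0$ and $-m/2<a<0$, it is proper for every $X$ and almost every $y$.
\item[(iii)] If $b=0$, $a\notin(-m/2,0)$ and $n\le d+1$, it is improper on a nonempty open set of data.
\end{enumerate}
\end{proposition}

These priors keep the full conditional of $\tau^2$ inverse gamma. Part (ii) covers the flat prior on $\tau$ when $n\ge3$.

\section{Simulation Designs}\label{sec:sim}

The simulations of \citet{GR18} use $V=20$, $n=70$, independent Gaussian edge weights and Gaussian errors. Theorem~\ref{thm:n} decides all thirteen settings, as Table~\ref{tab} shows. The posterior is almost surely proper in two of them and almost surely improper in the other eleven. The true coefficients play no role in this classification.

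\begin{table}[ht]
\centering
\begin{tabular}{cccll}
\hline
$R$ & $h+1$ & $d+1$ & Settings & Posterior at $n=70$\\
\hline
2 & 38 & 40 & Simulation 1, Case 1 & proper\\
3 & 55 & 58 & Simulation 1, Case 2 & proper\\
4 or 5 & 71 or 86 & 75 or 91 & all other settings & improper\\
\hline
\end{tabular}
\caption{Almost sure status of the posterior in the simulations of \citet{GR18}.}\label{tab}
\end{table}

\section{Application to Human Brain Network Data}\label{sec:brain}

The connectome analysis of \citet{GR18} has $V=68$, $R=5$ and $n=37$, so that $h=325$. By Theorem~\ref{thm:n}(i), its posterior is improper as soon as there are five regions whose 325 incident edges give centered columns of rank 36. This conclusion holds for every response, including a standardized one. We have not checked the rank condition on the data, but it holds for almost every design of this size. For a generic design, propriety would require at least 327 subjects, and 332 would suffice for almost every response.

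\section{Conclusion and Future Work}\label{sec:conc}

Posterior propriety under the Bayesian Network Lasso is governed by low-rank interpolation. Theorem~\ref{thm:all} gives the exact condition for every data set, and Theorem~\ref{thm:n} gives the optimal sample size bounds for all $V$ and $R$. The posterior typically fails to exist in the small-sample regime for which the model was designed, and an inverse gamma prior on $\tau^2$ repairs it.

Two questions are left open. Theorem~\ref{thm:gauss} is uninformative when $V-R=O(\sqrt V\log V)$, and we do not determine the probability of propriety in the intermediate range for such nearly full ranks. We also do not know how much the published numerical results would change under a repaired prior, since a sampler of finite length may never visit the region responsible for the divergence.

\appendix
\refstepcounter{section}
\section*{Appendix A}

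This appendix proves Theorems~\ref{thm:all}--\ref{thm:n} and Proposition~\ref{prop:fix}. Here $c$ and $C$ are positive constants that may depend on the data and the prior. We write $\cM(y)$ for the total mass of the unnormalized posterior, $e=\ty-\tX W$, and $\Sigma=I+\tX D\tX^\top$.

\subsection*{Preliminary Results}

\begin{lemma}\label{lem:marg}
For any proper prior on $D$ independent of $W$,
\begin{equation}\label{eq:marg}
\cM(y)=\frac1{\sqrt n}\,\E\int_0^\infty \mathrm N(\ty\mid\tX W,\tau^2\Sigma)\frac{d\tau^2}{\tau^2}
=c\,\E\big[|\Sigma|^{-1/2}(e^\top\Sigma^{-1}e)^{-m/2}\big].
\end{equation}
The posterior is improper if $\E\|e\|^{-m}=\infty$, and this is the case if the data have a regular exact fit.
\end{lemma}

\begin{proof}
Integrating over $\mu$, $\gamma$ and $\tau^2$ in turn gives \eqref{eq:marg}, by Tonelli's theorem. Since $\Sigma\succeq I$, we obtain $\cM(y)\ge c\,\E|\Sigma|^{-1/2}\,\E\|e\|^{-m}$. At a regular fit, $F$ is locally a coordinate projection after a smooth change of variables. The prior on $U$ has a component with positive continuous density, so $\Pr(\|e\|\le t)\ge ct^m$ for small $t$. Hence
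$\E\|e\|^{-m}=m\int_0^\infty t^{-m-1}\Pr(\|e\|\le t)\,dt=\infty$.
\end{proof}

\begin{lemma}\label{lem:dens}
Suppose $r_X\ge1$. Let $\xi$ be standard normal on $\col(\tX)$, and let $L$ be an independent vector of $q$ independent standard Laplace variables. The density $f_\alpha$ of $\alpha\xi+(1-\alpha)\tX L$ on $\col(\tX)$ satisfies
$c\,1\{\|x\|\le1\}\le f_\alpha(x)\le Ce^{-c\|x\|}$, uniformly in $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
Let $J$ index $r_X$ independent columns of $\tX$. Write the vector as an independent sum $A+B$, where $A=\alpha\xi$ if $\alpha\ge1/2$ and $A=(1-\alpha)\tX_JL_J$ otherwise. Uniformly in $\alpha$, the density $f_A$ is at most $Ce^{-c\|x\|}$ and is bounded below on each bounded set. Also $\E e^{c\|B\|}\le C$ if $c$ is small. Both bounds follow from $f_\alpha(x)=\E f_A(x-B)$.
\end{proof}

\begin{lemma}\label{lem:vand}
Let $K\ge2$, and let $\Phi$ be a $V\times(K-1)$ matrix in which every $K-1$ rows are independent, for example a Vandermonde matrix. Let $\Omega$ be symmetric, and let $\Phi_T$ consist of the rows indexed by a set $T$. If $\Phi_T\Omega\Phi_T^\top+\Delta$ is positive semidefinite with nullity at least $K$ for some diagonal $\Delta$, then $\Omega\succeq0$.
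\end{lemma}

\begin{proof}
The kernel has dimension greater than $K-1$, so it contains some $x\ne0$ with $\Phi_T^\top x=0$. Then $\Delta x=0$, so $\Delta$ vanishes on the support $J$ of $x$. The rows indexed by $J$ are dependent, whence $|J|\ge K$ and $\Phi_J$ has full column rank. The principal submatrix on $J$ is $\Phi_J\Omega\Phi_J^\top\succeq0$, and therefore $\Omega\succeq0$.
\end{proof}

We also use Sard's theorem and the following standard facts \citep[Chapter 2]{BCR98}. A polynomial or rational image of a semialgebraic set is semialgebraic and has no larger dimension. If $\mathcal A$ is nonempty and semialgebraic, then $\dim(\overline{\mathcal A}\setminus\mathcal A)<\dim\mathcal A$.

\subsection*{Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose first that the component $\ty_\perp$ of $\ty$ orthogonal to $\col(\tX)$ is nonzero. The matrix $\Sigma$ is the identity on $\col(\tX)^\perp$, so both $\|e\|^2$ and $e^\top\Sigma^{-1}e$ are at least $\|\ty_\perp\|^2$. Also $|\Sigma|\ge1$. Thus (a) and (b) hold, and \eqref{eq:marg} is finite. If $\ty_\perp=0$ and $r_X=0$, then $e=0$, so (a) fails and the posterior is improper.

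Now let $\ty\in\col(\tX)$ and $r_X\ge1$, so that $e\in\col(\tX)$. Given $\theta$, the mixture over $D$ of $\mathrm N(0,\Sigma)$ is the law of $\xi_m+\theta^{-1}\tX L$, where $\xi_m$ is standard normal on $\R^m$. Put $\sigma=1+1/\theta$. The density of this law at $x\in\col(\tX)$ is $(2\pi)^{-(m-r_X)/2}\sigma^{-r_X}f_{1/\sigma}(x/\sigma)$. For $e\ne0$, the substitution $t=\|e\|/(\tau\sigma)$ gives
\[
\int_0^\infty\tau^{-m}\sigma^{-r_X}f_{1/\sigma}\Big(\frac e{\tau\sigma}\Big)\frac{d\tau}\tau
=\sigma^{m-r_X}\|e\|^{-m}\int_0^\infty t^{m-1}f_{1/\sigma}\Big(\frac{te}{\|e\|}\Big)dt,
\]
and for $e=0$ the left side is infinite. By Lemma~\ref{lem:dens}, the last integral lies between two positive constants. Hence $\cM(y)$ is finite if and only if $\E\sigma^{m-r_X}\,\E\|e\|^{-m}$ is finite. Since $\theta^2$ is gamma with shape $\zeta$, the first factor is finite exactly when $m-r_X<2\zeta$.
\end{proof}

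\begin{proof}[Proof of Theorem~\ref{thm:ae}]
The set $\overline\cC\setminus\cC$ is null because $\cC$ is semialgebraic. By Sard's theorem, almost every point of $\cC$ has a regular exact fit, and there the posterior is improper by Lemma~\ref{lem:marg}.

The complement of $\overline\cC$ is a countable union of balls $\mathcal B$, each with some center $y_0$ and radius $t$ satisfying $\mathrm{dist}(y_0,\cC)\ge2t$. Let $\xi\mid D\sim\mathrm N(0,\Sigma)$. Viewing $\cM$ as a function of $\ty$, we get from \eqref{eq:marg}
\[
\int_{\mathcal B}\cM\,d\ty=\frac2{\sqrt n}\,\E\int_0^\infty1\{\tX W+\tau\xi\in\mathcal B\}\frac{d\tau}\tau .
\]
Put $t_1=\|y_0-\tX W\|\ge2t$. The indicator vanishes unless $t_1-t\le\tau\|\xi\|\le t_1+t$, so the inner integral is at most $\log3$. Thus $\cM$ is finite almost everywhere on $\mathcal B$. No special property of the prior on $D$ was used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
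For a positive definite $R\times R$ matrix $A$ and an $R\times K$ matrix $B$, set
\[
Z(A,B)=\begin{pmatrix}A&B\\B^\top&B^\top A^{-1}B\end{pmatrix}=U^\top U,\qquad U=(A^{1/2},A^{-1/2}B).
\]
Since $U$ is smooth in $(A,B)$, a fit is regular whenever the derivative of $(A,B)\mapsto\tX w(Z(A,B))$ is onto.

\emph{Part (i).} Relabel the nodes so that the given set comes first. Take $A=s^{-1}I+A_0$, where $A_0$ has zero diagonal, and let $x\in\R^h$ list the entries of $w(A_0)$ and $B$. Split $\tX=(\tX_H,\tX_T)$ into the edges that meet the set and the remaining edges. Then
\[
\tX w(Z(A,B))=\tX_Hx+s\,\tX_Tw\big(B^\top(I+sA_0)^{-1}B\big).
\]
The right side is smooth in $(s,x)$ near $s=0$. At $s=0$ it is the surjective linear map $\tX_H$. By the implicit function theorem, any given $\ty$ is attained for small $s>0$, with $A\succ0$ and with surjective derivative in $x$. Lemma~\ref{lem:marg} gives impropriety. If $m\le h$, then $\tX_H$ has rank $m$ for almost every $X$.

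\emph{Part (iii).} The matrices $U$ whose first $R$ columns are independent are dense, and for them $U^\top U$ has the form $Z(A,B)$. The pair $(A,B)$ has $h+R$ parameters, and $\cC\subseteq\col(\tX)$. Hence $\dim\cC\le d<m$, so $\cC$ is null and Theorem~\ref{thm:ae} applies.

\emph{Part (ii), impropriety.} The off-diagonal entries of $A$ and the entries of $B$ are $h$ of the coordinates of $w(Z(A,B))$. At $A=I$, the derivative with respect to $A_{ii}$ vanishes on these coordinates. On the others it equals $-w(b_ib_i^\top)$, where $b_i^\top$ is the $i$th row of $B$. Choose $\min\{R,\binom K2\}$ of the $b_i$ to be indicator vectors of distinct pairs. The derivative of $w(Z(A,B))$ then has rank $d$. For any $m\le d$, choose $\tX$ to map its range onto $\R^m$, and put $\ty=\tX w(Z(I,B))$. By the implicit function theorem, all nearby pairs $(\tX,\ty)$ have regular exact fits. The map $(X,y)\mapsto(\tX,\ty)$ is linear and onto, so this gives a nonempty open set of data.

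\emph{Part (ii), propriety.} Here $h<q$, so $K\ge2$. First let $m=h+1$, and take $\Phi$ from Lemma~\ref{lem:vand}. The map $\Omega\mapsto w(\Phi\Omega\Phi^\top)$ on symmetric matrices is injective. Indeed, if its value is zero, the lemma with $T=\{1,\dots,V\}$ gives both $\Omega\succeq0$ and $-\Omega\succeq0$. Therefore
\[
\mathcal K=\{w(\Phi\Omega\Phi^\top):\tr\Omega=0\}
\]
has dimension $\binom K2-1=q-m$. Choose an $m\times q$ matrix $\tX_0$ with kernel $\mathcal K$, and put $\ty_0=-\tX_0w(\Phi\Phi^\top)\ne0$. We claim that no pair near $(\tX_0,\ty_0)$ has an exact fit.

Suppose instead that $\tX_iw(Z_i)=\ty_i$, where $(\tX_i,\ty_i)\to(\tX_0,\ty_0)$ and each $Z_i\succeq0$ has rank at most $R$. The norms $\|w(Z_i)\|$ are bounded away from zero. Divide $Z_i$ by this norm and pass to a subsequence. Then $w(Z_i)$ converges to a unit vector $w_*$ with $\tX_0w_*=t\ty_0$ for some $t\ge0$. It follows that
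\[
w_*=w(\Phi\Omega\Phi^\top),\qquad \Omega\ne0,\qquad \tr\Omega=-t(K-1)\le0 .
\]
Along a further subsequence, the diagonal entries of $Z_i$ tend to $+\infty$ on a set $H$ and converge on its complement $T$. The block $(Z_i)_{HH}$ is eventually positive definite, and its inverse tends to zero. Its Schur complement is positive semidefinite with nullity at least $V-R=K$. This Schur complement converges to $\Phi_T\Omega\Phi_T^\top$ plus a diagonal matrix, and the limit has the same two properties. Lemma~\ref{lem:vand} gives $\Omega\succeq0$, which is impossible since $\Omega\ne0$ and $\tr\Omega\le0$. This proves the claim.

For larger $m\le d$, append arbitrary rows. We obtain a nonempty open set of pairs $(\tX,\ty)$ with no exact fit. By openness, $\ty\notin\overline\cC$ throughout this set, so condition (a) holds. Since $m\le q$, we may restrict to the dense open set on which $r_X=m$, where (b) holds as well.
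\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fix}]
The normal density in \eqref{eq:marg} is at most $(2\pi\tau^2)^{-m/2}$, which proves (i). Its integral over a bounded set of values of $\ty$ is at most $C\min\{1,\tau^{-m}\}$. This is integrable against $\tau^{-1-2a}d\tau$ when $-m/2<a<0$, which proves (ii). If $b=0$ and $a\le-m/2$, the integral over $\tau$ diverges at infinity for all data. If $b=0$ and $a\ge0$, the proof of Lemma~\ref{lem:marg} gives $\cM(y)\ge c\,\E\|e\|^{-m-2a}$. This is infinite on the open set of regular fits constructed above for $m\le d$.
\end{proof}

\subsection*{Two Exceptional Data Sets}

Both examples have $R=1$ and $r_X=m$, so only condition (a) matters.

\emph{An improper posterior with no exact fit.} Let $\tX=I_q$, and let $\ty$ equal one on the edges $(1,2)$ and $(1,3)$ and zero elsewhere. There is no exact fit, because $u_1u_2=u_1u_3=1$ forces $u_2u_3\ne0$. When exactly nodes $1,2,3$ are active, their density is proportional to $(S+\|u\|^2)^{-(\nu+3)/2}$. The region $t^{-1/2}\le u_1\le2t^{-1/2}$, $|u_1u_2-1|\le t$, $|u_1u_3-1|\le t$ thus has prior mass at least $ct^{4+\nu/2}$ for small $t$. On it $\|e\|\le Ct$. Hence (a) fails when $q\ge4+\nu/2$.

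\emph{A proper posterior with an exact fit.} Let $V=9$ and $m=7$, and let $F(u)=\ty$ be the system
\[
u_1u_2=u_1u_3=u_2u_3=1,\quad u_1(u_{2i}-u_{2i+1})=0\ \ (i=2,3,4),\quad
\sum_{i=2}^4(u_{2i}u_{2i+1}-2u_1u_{2i})=-3 .
\]
The vector of ones is a solution. If $\|F(u)-\ty\|\le t$ and $t$ is small, then up to a common sign $u_1,u_2,u_3=1+O(t)$, $u_{2i+1}=u_{2i}+O(t)$ and $u_{2i}=1+O(\sqrt t)$ for $i=2,3,4$. All nodes are then active, and their density is bounded. So $\Pr(\|e\|\le t)=O(t^{15/2})$, and (a) holds because $15/2>m$.

\refstepcounter{section}
\section*{Appendix B}

This appendix proves Theorem~\ref{thm:gauss}. Here $c$ and $C$ are positive absolute constants, and $\E$ refers to whichever random object is under discussion. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm. A linear map is \emph{standard Gaussian} if its entries in orthonormal bases are independent $\mathrm N(0,1)$.

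\subsection*{Preliminary Results}

\begin{lemma}\label{lem:elem}
(a) A standard Gaussian $a\times b$ matrix with $a\ge b$ satisfies $\Pr(\sigma_{\min}\le t)\le b^{3/2}t$.
(b) If $\varphi$ is a real quadratic polynomial with leading coefficient $\alpha\ne0$ and $\xi\sim\mathrm N(0,1)$, then $\Pr(|\varphi(\xi)|\le t)\le2\sqrt{t/|\alpha|}$.
\end{lemma}

\begin{proof}
For (a) it suffices to take $a=b$. Then $\sqrt b\,\sigma_{\min}$ is at least the smallest distance from a row to the span of the other rows. Each such distance is distributed as $|\xi|$, and a union bound applies. For (b), the event forces $\xi$ to lie within $\sqrt{t/|\alpha|}$ of the real part of a root.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $P$ be a uniformly distributed orthogonal projection of rank $\ell\le v/2$ in $\R^v$, and put $\kappa=\ell/v$ and $N=\ell(v-\ell)$. Let $\Omega\ne0$ be symmetric with trace zero.
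\begin{enumerate}
\item[(a)] $\displaystyle\Pr(|\langle\Omega,P\rangle|>t)\le2\exp\Big\{-\frac18\min\Big(\frac{v^2t^2}{\ell\|\Omega\|^2},\frac{vt}{\|\Omega\|_\op}\Big)\Big\}$.
\item[(b)] $\E\langle\Omega,P\rangle^2\le2\kappa\|\Omega\|^2$, and $\Pr(\langle\Omega,P\rangle\ge c_0\|\Omega\|/v)\ge c_0$ for an absolute constant $c_0>0$.
\item[(c)] Fix $\beta>1$ and a projection $P'$ of rank $\ell$, and put $z=1-\langle P,P'\rangle/\ell$. If $\kappa$ is smaller than a constant depending only on $\beta$, then $\Pr(z\le t)\le(\beta t)^{N/2}$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize $P$ as the projection onto the column space of a standard Gaussian $v\times\ell$ matrix $\Theta$. Then $P$ is independent of $\Theta^\top\Theta$, and $\E(\Theta\Theta^\top\mid P)=vP$.

(a) For $|s|\le1/(4\|\Omega\|_\op)$, Jensen's inequality and $\tr\Omega=0$ give
\[
\E e^{sv\langle\Omega,P\rangle}\le\E e^{s\langle\Omega,\Theta\Theta^\top\rangle}=|I-2s\Omega|^{-\ell/2}\le e^{2\ell s^2\|\Omega\|^2}.
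\]
Chernoff's bound yields (a).

(b) The orthogonal group acts irreducibly on traceless symmetric matrices, and $\|P-\kappa I\|^2=N/v$. Hence
\[
\E\langle\Omega,P\rangle^2=\frac{2N\|\Omega\|^2}{v(v-1)(v+2)},
\]
which gives the first claim. The variable $\xi=v\langle\Omega,P\rangle/(\sqrt\ell\,\|\Omega\|)$ has mean zero and $\E\xi^2\ge1/2$, and $\E\xi^4\le C$ by (a). H\"older's inequality gives $\E\xi_+=\E|\xi|/2\ge c$. The Paley--Zygmund inequality for $\xi_+$ gives the second claim.

(c) Fix $\alpha\in(0,1)$. The event
\[
\|\Theta\|_\op^2\le(1+\alpha)v,\qquad\|\Theta\|^2\ge(1-\alpha)\ell v
\]
is independent of $P$. For small $\kappa$ it has probability at least $1/2$, by Chebyshev's inequality and the bound $\Pr(\|\Theta\|_\op>\sqrt v+\sqrt\ell+s)\le e^{-s^2/2}$ \citep[Theorem II.13]{DS01}. If it occurs and $z\le t$, then
\[
\|(I-P')\Theta\|^2\le(1+\alpha)\ell vt,\qquad \|P'\Theta\|^2\le(1+\alpha)\ell v .
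\]
These two components have dimensions $N$ and $\ell^2$. A ball of radius $r$ in $\R^k$ has volume at most $(2\pi er^2/k)^{k/2}$, and on our event the density of $\Theta$ is at most $(2\pi)^{-\ell v/2}e^{-(1-\alpha)\ell v/2}$. Consequently
\[
\Pr(z\le t)\le2\{e^\alpha(1+\alpha)\}^{\ell v/2}(1-\kappa)^{-N/2}\kappa^{-\ell^2/2}\,t^{N/2}.
\]
As $\kappa\to0$, the $(2/N)$th power of the coefficient tends to $e^\alpha(1+\alpha)$. Choose $\alpha$ so that this limit is less than $\beta$.
\end{proof}

\subsection*{Main Result}

Given $X$, the response has a density. The case $n\ge d+2$ therefore follows from Theorem~\ref{thm:n}(iii). For $m\le d$, put $\delta=V(\log V)^2/K^2$. By Theorem~\ref{thm:ae}, it suffices to show that an exact fit exists with probability at least $1-C\delta$. The rows of $(\tX,\ty)$ are independent and identically distributed, and deleting rows preserves exact fits. So we may take $m=d$.

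We give a set of hub nodes very large diagonal entries, as in Theorem~\ref{thm:n}(i). On the other nodes we find a very accurate approximate solution by the second moment method, and then we correct it to an exact one.

We will choose absolute constants in the following order: small $\rho_*$, small $\eta\le1/4$, large $L_0$, large $L$, and small $\delta_0$. No exponent in a bound of the form $V^C$ depends on these choices. We may assume $\delta\le\delta_0$, since otherwise the theorem is trivial. Then $V$ is large and $\binom K2>V$, so $d=h+R$.

\medskip\noindent\emph{Step 1: Reduction to homogeneous equations.}
Define
\begin{gather*}
\ell=\min\{R,\lceil LV(\log V)/K\rceil\},\qquad j=R-\ell,\qquad v=K+\ell,\qquad \kappa=\ell/v,\\
N=\ell K,\qquad p=N+\ell(\ell+1)/2+j-1 .
\end{gather*}
We have $0\le p-N\le\ell^2+j$, and $j>0$ only if $\ell K\ge LV\log V$. Therefore
\begin{equation}\label{eq:par}
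\kappa\le\frac{2L\delta}{\log V},\qquad (p-N)\log V\le\Big(2L\delta+\frac1L\Big)N,\qquad p\le2\ell v .
\end{equation}
Split the nodes into a set $H$ of $j$ hubs and a set $T$ of $v$ nodes, where $T$ contains both ends of an edge at which $|\gamma_0|$ is largest. The number of edges meeting $H$ is $jV-j(j+1)/2=m-p-1$. Use the subscript $H$ for these edges and the subscript $T$ for the edges within $T$. If $j=0$, all terms involving hubs are absent.

Rescale $\ty$ so that $g=(\gamma_{0,T},\tau_0)$ is a unit vector. Then $\|\gamma_{0,H}\|\le V$ and $\ty=\tX_H\gamma_{0,H}+Gg$, where $G=(\tX_T,Q^\top\epsilon)$. Let $\Gamma$ be the symmetric $v\times v$ matrix with zero diagonal and $w(\Gamma)=\gamma_{0,T}/\sqrt2$, so that $\|\Gamma\|\le1$. For a symmetric $v\times v$ matrix $Y$, define
\[
\Pi Y=(\sqrt2\,w(Y),0)-\langle\Gamma,Y\rangle g\in g^\perp .
\]
Then
\begin{equation}\label{eq:pi}
\langle\Pi Y,\Pi Y'\rangle=\langle Y,Y'\rangle-\sum_kY_{kk}Y'_{kk}-\langle\Gamma,Y\rangle\langle\Gamma,Y'\rangle .
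\end{equation}
The matrix $G_1=(\tX_H,Gg)$ is standard Gaussian of size $m\times(m-p)$ and is independent of $G|_{g^\perp}$. For a vector $x$ and a scalar $f$, the equation $\tX_Hx+\tX_Tw(Y)=f\ty$ is equivalent to
\begin{equation}\label{eq:red}
G_1\begin{pmatrix}f\gamma_{0,H}-x\\ f-\langle\Gamma,Y\rangle/\sqrt2\end{pmatrix}=\frac{G\Pi Y}{\sqrt2}.
\end{equation}
Projecting \eqref{eq:red} onto $\col(G_1)$ determines linear functions $x=x(Y)$ and $f=f(Y)$. Projecting it onto the orthogonal complement gives $G_0\Pi Y=0$, where $G_0:g^\perp\to\R^p$ is standard Gaussian and independent of the functions $x(\cdot)$ and $f(\cdot)$.

By Lemma~\ref{lem:elem}(a) and Markov's inequality, the event
\[
\mathcal E=\{\|G_1\|\le V^C,\ \|x(\cdot)\|_\op\le V^C\}
\]
has probability at least $1-C/V$, for suitable exponents. Moreover $f(Y)=\langle\Xi,Y\rangle$ for a symmetric matrix $\Xi$ that has zero diagonal and is almost surely nonzero.

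Arrange $x$ into a symmetric $j\times j$ matrix $A(x)$ with zero diagonal and a $j\times v$ matrix $B(x)$. For $s\in(0,\infty)^j$, put
\[
A_s(x)=\diag(s)^{-1}+A(x),\qquad \mathcal R(x,s)=B(x)^\top A_s(x)^{-1}B(x).
\]
It suffices to find $Y$ and $s$ such that, with $x=x(Y)$,
\begin{equation}\label{eq:goal}
G_0\Pi Y=0,\quad f(Y)>0,\quad A_s(x)\succ0,\quad Y-\mathcal R(x,s)\succeq0\text{ has rank }\ell .
\end{equation}
Indeed, the matrix with diagonal blocks $A_s(x)$ and $Y$ and off-diagonal block $B(x)$ is then positive semidefinite of rank $j+\ell=R$. Dividing it by $f(Y)$ gives an exact fit.

\medskip\noindent\emph{Step 2: Good projections.}
For a projection $P$ of rank $\ell$ in $\R^v$, let $b_1^\top,\dots,b_j^\top$ be the rows of $B(x(P))$. Let $\mathcal T_P$ be the space of symmetric $\Delta$ with $(I-P)\Delta(I-P)=0$. Define
\[
J_P(\Delta,\sigma)=\Pi\Big(\Delta+\sum_{i=1}^j\sigma_ib_ib_i^\top\Big),\qquad(\Delta,\sigma)\in\mathcal T_P\times\R^j .
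\]
The domain has dimension $p+1$. Call $P$ \emph{good} if the following hold, where the exponent in (G3) is fixed by the argument below:
\begin{enumerate}
\item[(G1)] $\max_kP_{kk}\le\eta^2$, $\|\Gamma P\|\le\eta$ and $|\langle\Gamma,P\rangle|\le1$;
\item[(G2)] $f(P)\ge c_0\|\Xi\|/v$;
\item[(G3)] $\sigma_{\min}(J_P)\ge V^{-C}$.
\end{enumerate}
Under the uniform measure, $P_{kk}$ has mean $\kappa$ and variance at most $2\kappa/v$, and $\E\|\Gamma P\|^2\le\kappa$. Together with Lemma~\ref{lem:proj}(b), this shows that (G1) fails on a set of measure at most $c_0/4$ if $\delta_0$ is small. By the same lemma, (G2) holds on a set of measure at least $c_0$.

Suppose $P$ and $P'$ satisfy (G1), and $\Delta$ is symmetric with $(I-P)\Delta(I-P')=0$. Then $\Delta=P\Delta+(I-P)\Delta P'$, so $|\langle\Omega,\Delta\rangle|\le(\|\Omega P\|+\|\Omega P'\|)\|\Delta\|$ for every symmetric $\Omega$. Take $\Omega=\Gamma$, and then take $\Omega$ to be the diagonal part of $\Delta$. By \eqref{eq:pi},
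\begin{equation}\label{eq:iso}
\|\Pi\Delta\|^2\ge(1-8\eta^2)\|\Delta\|^2 .
\end{equation}
In particular $\|\Pi P\|^2\ge\ell/2$.

To verify (G3), fix $P$ satisfying (G1), and condition on $G_1$ with $\|G_1\|\le V^C$. By \eqref{eq:red}, $x(P)$ is Gaussian with covariance at least $\|\Pi P\|^2I/(2\|G_1\|_\op^2)$. We may therefore write $x(P)=x_0+V^{-C}\xi$, with $\xi$ standard normal and independent of $x_0$. Fix $i\le j$, and condition also on $x_0$ and on all coordinates of $\xi$ that do not enter $b_i$.

The space $\mathcal T_P$ has codimension $K(K+1)/2>v+j$. So there is a symmetric $\Omega$ with $\|\Omega\|=1$ that is orthogonal to $\mathcal T_P$, to all diagonal matrices, to $\Gamma$, and to $b_{i'}b_{i'}^\top$ for all $i'\ne i$. By \eqref{eq:pi},
\[
\|J_P(\Delta,\sigma)\|\ge|\sigma_i|\,|b_i^\top\Omega b_i| .
\]
Some eigenvalue of $\Omega$ has modulus at least $v^{-1/2}$. Lemma~\ref{lem:elem}(b), applied along its eigenvector, gives $|b_i^\top\Omega b_i|\ge V^{-C}$ with probability at least $1-V^{-2}$. If this holds for all $i$, then $\|\sigma\|\le V^C\|J_P(\Delta,\sigma)\|$. On $\mathcal E$, inequality \eqref{eq:iso} then gives a bound of the same form for $\|\Delta\|$. Hence $\Pr(\mathcal E\text{ holds and (G3) fails})\le1/V$.

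By Fubini's theorem and Markov's inequality, with probability at least $1-C/V$, the event $\mathcal E$ holds and the good projections have measure at least $c_0/2$. Fix functions $x(\cdot)$ and $f(\cdot)$ arising from this event, and let $\pi$ be the uniform measure conditioned on being good. From now on, $G_0$ is the only random part of the data.

\medskip\noindent\emph{Step 3: Overlaps.}
Put $s_0=V^{-L_0}$, and define
\[
\mathcal Q(P)=\sum_ib_ib_i^\top,\qquad Y_P=P+s_0\mathcal Q(P),\qquad e_P=\Pi Y_P/\|\Pi Y_P\| .
\]
Since $x(\cdot)$ is linear, $\|\mathcal Q(P)\|\le V^C$ and $\|\mathcal Q(P)-\mathcal Q(P')\|\le V^C\|P-P'\|$. Let $P,P'$ be independent draws from $\pi$, and put $\rho=\langle e_P,e_{P'}\rangle$.

For large $L_0$, $\rho$ is within $1/V$ of the cosine of the angle between $\Pi P$ and $\Pi P'$. By \eqref{eq:pi}, $\langle\Pi P,\Pi P'\rangle=\langle\Omega,P\rangle$, where $\Omega$ is the off-diagonal part of $P'$ minus $\langle\Gamma,P'\rangle\Gamma$. This matrix is traceless, with $\|\Omega\|\le2\sqrt\ell$ and $\|\Omega\|_\op\le2$. The density of $\pi$ is at most $2/c_0$, so Lemma~\ref{lem:proj}(a) gives
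\begin{equation}\label{eq:small}
\Pr(|\rho|>t)\le C\exp\{-c_1\min(v^2t^2,\ell vt)\},\qquad t>0 .
\end{equation}
The range $t\le2/V$ is absorbed into $C$, and the constants do not depend on $\eta$. Set $\rho_*=\min\{c_1/4,1/2\}$.

For large overlaps we need a sharper estimate. Taking traces shows that $|1-t|\ell\le\sqrt v\,\|P-tP'\|$ for real $t$. Hence $\|P-P'\|$ and $\|\mathcal Q(P)-t\mathcal Q(P')\|$ are both at most $V^C\|P-tP'\|$. With $z=1-\langle P,P'\rangle/\ell\in[0,1]$, we have $\min_t\|P-tP'\|^2=\ell z(2-z)$. Applying \eqref{eq:iso} to $P-tP'$, we obtain for large $L_0$ and $V$
\[
1-\rho^2=\min_t\frac{\|\Pi(Y_P-tY_{P'})\|^2}{\|\Pi Y_P\|^2}\ge(1-9\eta^2)\,z(2-z).
\]
Suppose $|\rho|>\rho_*$. If $\eta$ is small, this inequality gives $z(2-z)\le1-\rho_*^2/4$, so that $2-z\ge1+\rho_*/2$. Substituting back gives $1-\rho^2\ge(1+\rho_*/4)z$. Lemma~\ref{lem:proj}(c) with $\beta=1+\rho_*/8$ now yields an absolute constant $c_2>0$ such that
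\begin{equation}\label{eq:large}
\Pr(|\rho|>\rho_*,\ 1-\rho^2\le t)\le Ce^{-c_2N}t^{N/2},\qquad t>0 .
\end{equation}

\medskip\noindent\emph{Step 4: The second moment.}
Put $\omega=s_0^2$, and define
\[
\phi_P=\exp\{-\|G_0e_P\|^2/(2\omega^2)\},\qquad \mathcal I=\int\phi_P\,d\pi(P).
\]
Gaussian integration gives $\E\phi_P=(1+\omega^{-2})^{-p/2}$ and
\[
\frac{\E\mathcal I^2}{(\E\mathcal I)^2}=\E\psi(\rho),\qquad\psi(\rho)=\Big(1-\frac{\rho^2}{(1+\omega^2)^2}\Big)^{-p/2}.
\]
For $|\rho|\le\rho_*$ we have $\psi(\rho)\le e^{p\rho^2}$. By \eqref{eq:par}, $pt^2\le\frac{c_1}2\min(v^2t^2,\ell vt)$ for $0\le t\le\rho_*$, once $\kappa\le c_1/4$. Thus \eqref{eq:small} gives
\[
\E[\psi(\rho)-1;\,|\rho|\le\rho_*]\le\int_0^{\rho_*}2pt\,e^{pt^2}\Pr(|\rho|>t)\,dt\le\frac{Cp}{v^2}\le C\kappa .
\]
For $|\rho|>\rho_*$ we use $\psi(\rho)\le\omega^{-(p-N)}\max\{1-\rho^2,\omega^2\}^{-N/2}$. Integrating the tail bound \eqref{eq:large} gives
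\[
\E[\psi(\rho);\,|\rho|>\rho_*]\le C\omega^{-(p-N)}e^{-c_2N}\{1+N\log(1/\omega)\}.
\]
By \eqref{eq:par}, $\omega^{-(p-N)}\le\exp\{2L_0(2L\delta+1/L)N\}$. This is at most $e^{c_2N/2}$ if $L$ is large and $\delta_0$ is small. Since $N\ge\sqrt V$, the last expectation is at most $1/V$ for large $V$. Chebyshev's inequality yields
\begin{equation}\label{eq:cheb}
\Pr(\mathcal I\le\tfrac12\E\mathcal I)\le C(\kappa+1/V).
\end{equation}

For good $P$, the range of $J_P$ has dimension $p+1$ and contains $\Pi Y_P=J_P(P,s_0\mathbf 1)$. Let $\mathcal W_P$ be its intersection with $e_P^\perp$, which has dimension $p$. Consider the conditions
\begin{equation}\label{eq:cond}
\|G_0e_P\|\le V^2\omega,\qquad\|G_0\|\le V^3,\qquad\sigma_{\min}(G_0|_{\mathcal W_P})\ge V^{-4}.
\end{equation}
Reweight the law of $G_0$ by $\phi_P/\E\phi_P$. This leaves $G_0|_{e_P^\perp}$ standard Gaussian, and makes the coordinates of $G_0e_P$ centered normal with variance at most $\omega^2$. By Markov's inequality and Lemma~\ref{lem:elem}(a), \eqref{eq:cond} fails with reweighted probability at most $C/V$. So the part of $\mathcal I$ contributed by projections violating \eqref{eq:cond} has mean at most $(C/V)\E\mathcal I$. By Markov's inequality and \eqref{eq:cheb}, with probability at least $1-C(\kappa+1/V)$ some good $P$ satisfies \eqref{eq:cond}. Fix such a $P$.

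\medskip\noindent\emph{Step 5: An exact solution.}
In an orthonormal basis in which $P=\diag(I_\ell,0)$, write $\Delta\in\mathcal T_P$ in blocks and define
\[
\Delta=\begin{pmatrix}\Delta_1&\Delta_2\\\Delta_2^\top&0\end{pmatrix},\qquad
\Psi(\Delta)=\begin{pmatrix}I+\Delta_1&\Delta_2\\\Delta_2^\top&\Delta_2^\top(I+\Delta_1)^{-1}\Delta_2\end{pmatrix}.
\]
For $\|\Delta\|\le1/2$, the matrix $\Psi(\Delta)$ is positive semidefinite of rank $\ell$, and $\|\Psi(\Delta)-P-\Delta\|\le\|\Delta\|^2$. Consider the compact convex set
\[
\mathcal D=\{(Y,\Delta,\sigma):\|Y-Y_P\|\le s_0,\ \|(\Delta,\sigma)\|\le s_0^{3/2}\}.
\]
On $\mathcal D$, the coordinates of $s=s_0\mathbf 1+\sigma$ lie in $(0,2s_0)$, and $\|Y-P\|\le V^Cs_0$. For large $L_0$ it follows that $A_s(x(Y))\succ0$ and
\[
\|A_s(x(Y))^{-1}-\diag(s)\|\le V^Cs_0^2,\qquad\|B(x(Y))-B(x(P))\|\le V^Cs_0 .
\]
Therefore
\[
\hat Y:=\Psi(\Delta)+\mathcal R(x(Y),s)=Y_P+\Delta+\sum_i\sigma_ib_ib_i^\top+\mathcal N,\qquad\|\mathcal N\|\le V^Cs_0^2,
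\]
where the remainder $\mathcal N$ is continuous on $\mathcal D$. Let $(\hat\Delta,\hat\sigma)$ be the unique solution of
\[
J_P(\hat\Delta,\hat\sigma)\in\mathcal W_P,\qquad G_0J_P(\hat\Delta,\hat\sigma)=-G_0\Pi(Y_P+\mathcal N).
\]
By (G3) and \eqref{eq:cond}, for large $L_0$,
\[
\|(\hat\Delta,\hat\sigma)\|\le V^Cs_0^2\le s_0^{3/2},\qquad\|\hat Y-Y_P\|\le V^Cs_0^{3/2}\le s_0 .
\]
Thus $(Y,\Delta,\sigma)\mapsto(\hat Y,\hat\Delta,\hat\sigma)$ maps $\mathcal D$ continuously into itself. Brouwer's theorem provides a fixed point. At that point $G_0\Pi Y=0$ and $Y-\mathcal R(x(Y),s)=\Psi(\Delta)$. By (G2),
\[
f(Y)\ge\|\Xi\|\,(c_0/v-V^Cs_0)>0 .
\]
All the conditions in \eqref{eq:goal} hold, so the data have an exact fit. The total probability of failure is at most $C(\kappa+1/V)\le C\delta$, by \eqref{eq:par} and the definition of $\delta$. This proves Theorem~\ref{thm:gauss}.\qed

\end{document}
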